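\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\cH}{\mathcal H}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\by}{\mathbf y}
\title[Real Hadamard subfactors and a quadratic algebra]{Real Hadamard
subfactors and a quadratic algebra modulo two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

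\begin{abstract}
A real Hadamard matrix of order $d$ determines a hyperfinite subfactor
of index $d$. Bisch and Nicoara recently proved that its standard
invariant is Temperley--Lieb whenever $d>4$ and $d\equiv4\pmod8$.
We give a short algebraic proof of their theorem. Elements of the
relative commutants are written as noncommutative polynomials and mapped
to the algebra with relations $x_1^2=\cdots=x_d^2=x_1+\cdots+x_d=0$.
Modulo two, their images commute with every $x_a+x_b$, and a comparison
of leading words forces the images to vanish. The proof needs no annular
representation theory, trace estimates, or classification of principal
graphs.
\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be a real Hadamard matrix of order $d$, that is, a $d\times d$
matrix of signs with $H^{\mathsf T}H=dI_d$. If $U=d^{-1/2}H$ and $D_d$
denotes the diagonal matrices, then
\[
\begin{matrix}
D_d&\subset&M_d(\C)\\
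\cup&&\cup\\
\C&\subset&UD_dU^*
\end{matrix}
\]
is a commuting square for the normalized trace, the \emph{spin model}
of $H$. Repeated basic constructions turn it into an irreducible
hyperfinite subfactor $N\subset M$ of index $d$; our conventions are
those of \cite[Section~2]{N10}.

Let $N\subset M=M_0\subset M_1\subset\cdots$ be the Jones tower. The
\emph{standard invariant} of $N\subset M$ is the planar algebra
\cite{J99} with box spaces
\[
P_n=P_{n,+}=N'\cap M_{n-1},\qquad P_{n,-}=M'\cap M_n\quad(n\geq1),
\qquad P_{0,\pm}=\C.
\]
The Jones projections generate Temperley--Lieb subalgebras
$\TL_{n,\pm}(\sqrt d)\subset P_{n,\pm}$. For $d\geq4$, these have
dimension $\Cat_n=\frac1{n+1}\binom{2n}n$, and the principal graph of
the tower they form is $A_\infty$ \cite{GHJ89,J83}.

Ocneanu compactness describes each $P_n$ by a finite linear system,
whose size grows exponentially with $n$. Jones determined $P_2$ from the
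profile of $H$ \cite[Theorem~2.11.15]{J99}, and further computations in
low degrees appear in \cite{N10}. Montgomery conjectured that for Paley
type~II matrices there is nothing beyond Temperley--Lieb in any degree
\cite[Conjecture~3.5]{M21}. These matrices have order $2(q+1)$ with
$q\equiv1\pmod4$ a prime power, so the conjecture is a case of the
following theorem of Bisch and Nicoara \cite[Theorem~1.1]{BN26a}.
Our purpose is to give a simpler proof of it.

\begin{theorem}\label{thm:main}
Suppose that the real Hadamard matrix $H$ has order $d>4$ with
$d\equiv4\pmod8$. Then
\[
P_{n,\pm}=\TL_{n,\pm}(\sqrt d)\qquad(n\geq0).
\]
In particular, both principal graphs of $N\subset M$ are $A_\infty$, and
\[
\dim(N'\cap M_k)=\Cat_{k+1},\qquad\dim(M'\cap M_k)=\Cat_k\qquad(k\geq0).
\]
\end{theorem}

The proof in \cite{BN26a} first identifies rotation and caps in spin
coordinates, and uses a congruence for the profile to show that rotation
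is trivial on the lowest-weight spaces of odd degree. A bound on the
trace of rotation and Jones's theory of annular modules then bound the
dimensions of those spaces. A spectral measure argument shows that the
principal graph has norm at most two, and the graph is identified from
the list of such graphs and a theorem of Popa. The companion paper
\cite{BN26b} applies the same strategy to these and many complex Hadamard
matrices, using $\dim P_2=2$ in the last step.

From \cite{BN26a} we keep the idea of reducing a primitive integral
solution modulo two by means of the profile congruence. We carry out
this reduction in a quotient rather than on lowest-weight spaces.
Elements of the relative commutants can be written as polynomials in
noncommuting variables $x_1,\ldots,x_d$, and the theorem follows if those
of positive degree vanish in the algebra $\Pi$ with relations
\[
x_1^2=\cdots=x_d^2=0,\qquad x_1+\cdots+x_d=0.
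\]
The congruence and the identity $x_a(x_a+x_b)=(x_a+x_b)x_b$ show that,
modulo two, they commute with all the elements $x_a+x_b$. A monomial
basis of $\Pi$ shows that no nonzero homogeneous element of positive
degree does so. This treats all degrees at once. Apart from basic facts
on the standard invariant, the only results we quote are Ocneanu
compactness for spin models and Bergman's diamond lemma.

The algebra $\Pi$ is well known: it is the corner, at the central vertex,
of the preprojective algebra of the star with $d$ leaves. The relation
between preprojective algebras and Temperley--Lieb categories is
explained by Malkin, Ostrik and Vybornov \cite{MOV06}. Freeness of
non-Dynkin preprojective algebras over $\Z$ is due to Etingof and Eu
\cite{EE07}, and Schedler \cite{S16} constructs bases by the diamond
lemma. For results on the triviality of centers, see \cite{CEG07} and
\cite[Section~8.2]{KS19}. We prove directly the two facts of this kind
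that we need. The new step is Proposition~\ref{prop:commute}, which
brings them to bear on the subfactor.

Section~\ref{sec:poly} reduces the theorem to a vanishing statement for
polynomials. Section~\ref{sec:congruence} derives the commutation
relation modulo two. Section~\ref{sec:words} gives the basis of $\Pi$
and finishes the proof.

\section{Polynomial coordinates for the relative commutants}\label{sec:poly}

In this section the order $d$ is arbitrary. Put $X=\{1,\ldots,d\}$.
For $a,b\in X$, define a unit column vector and a rank-one projection by
\[
\xi_{ab}=d^{-1/2}(H_{ya}H_{yb})_{y\in X},\qquad
Q_{ab}=\xi_{ab}\xi_{ab}^{\mathsf T}.
\]
When one index is fixed, the vectors $\xi_{ab}$ form an orthonormal basis
of $\C^d$, because the columns of $H$ are orthogonal. Hence
\begin{equation}\label{eq:magic}
Q_{ab}Q_{cb}=\delta_{ac}Q_{ab},\qquad
\sum_aQ_{ab}=\sum_bQ_{ab}=I_d.
\end{equation}
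Let $\cH_n=\ell^2(X^n)$, with $\cH_0=\C$. For $\ba,\bb\in X^n$ write
$Q_{\ba\bb}=Q_{a_1b_1}\cdots Q_{a_nb_n}$. The block matrix
$V_n=(Q_{\ba\bb})$ is a unitary on $\cH_n\otimes\C^d$: summing over
$b_n,\ldots,b_1$ in turn gives
$\sum_{\bb}Q_{\ba\bb}Q_{\ba'\bb}^*=\delta_{\ba\ba'}I_d$. Set
\begin{equation}\label{eq:F}
F_n=\Bigl\{f\in\cH_n:\sum_{\bb}Q_{\ba\bb}f(\bb)=f(\ba)I_d
\text{ for all }\ba\in X^n\Bigr\}.
\end{equation}
Thus $f\in F_n$ exactly when $V_n$ fixes $f\otimes\eta$ for every
$\eta\in\C^d$.

The identification of $P_n$ with such a space of fixed vectors goes back
to Jones and Banica; see \cite[Section~2.11]{J99} and
\cite[Theorems~14.21--14.22]{B19}. We only need the equality of
dimensions in even degrees, and we include its derivation.

\begin{proposition}\label{prop:fixed}
For every $r\geq1$, we have $\dim P_{2r}=\dim F_{2r}$.
\end{proposition}
\begin{proof}
Ocneanu compactness \cite[Section~5.7]{JS97}, with the spin model tower
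as computed in \cite[Section~2]{N10}, states that
\[
P_{2r}\cong D_d'\cap W\bigl(M_d(\C)^{\otimes r}\otimes I_d\bigr)W^*.
\]
Here $D_d$ acts on the first of the $r+1$ tensor factors. The unitary
$W$, called $U_{2r-1}$ in \cite{N10}, is $\sum_{z\in X}W_z\otimes E_{zz}$,
where the $E_{zz}$ are the diagonal matrix units and
\[
W_z(\by,\ba)=d^{-r/2}\prod_{j=1}^rH_{y_ja_j}H_{y_{j+1}a_j}
\qquad(\by,\ba\in X^r,\ y_{r+1}=z).
\]
So $P_{2r}$ is isomorphic to the space of $T\in M_d(\C)^{\otimes r}$
that commute with $W_z^*(E_{cc}\otimes I)W_z$ for all $c,z\in X$.
With $y_1=c$ and $y_{r+1}=z$, the $(\ba,\bb)$ entry of the latter
matrix is
\[
\sum_{y_2,\ldots,y_r}\ \prod_{j=1}^r(Q_{a_jb_j})_{y_jy_{j+1}}
=(Q_{\ba\bb})_{cz}.
\]
The condition on $T$ is therefore $V_r(T\otimes I_d)V_r^*=T\otimes I_d$,
or
\[
\sum_{\bb,\bb'}Q_{\ba\bb}Q_{\ba'\bb'}^*\,T(\bb,\bb')=T(\ba,\ba')I_d
\qquad(\ba,\ba'\in X^r).
\]
Taking the adjoint reverses a product of projections. This equation
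thus says that the function
$f(b_1,\ldots,b_r,b_r',\ldots,b_1')=T(\bb,\bb')$ belongs to $F_{2r}$.
\end{proof}

From now on we identify $f\in\cH_n$ with the homogeneous polynomial
\[
\sum_{\ba\in X^n}f(\ba)\,x_{a_1}\cdots x_{a_n}
\in\C\langle x_1,\ldots,x_d\rangle.
\]
Let $\sigma=x_1+\cdots+x_d$, and let $J$ be the two-sided ideal generated
by $\sigma,x_1^2,\ldots,x_d^2$.

\begin{lemma}\label{lem:catalan}
If $F_n\subset J$ for all $n\geq1$, then $\dim F_n\leq\Cat_n$ for all $n$.
\end{lemma}
\begin{proof}
Consider the linear maps $C:\cH_{n-1}\to\cH_n$ that act on monomials
either by inserting $\sigma$ in a given position, or by squaring the
letter in a given position. Their ranges span $J\cap\cH_n$.
The relations $\sum_bQ_{ab}=I_d$ and $Q_{ab}Q_{cb}=\delta_{ac}Q_{ab}$
give, for the two kinds of map respectively,
\[
V_n(C\otimes I_d)=(C\otimes I_d)V_{n-1}.
\]
By unitarity, also $V_{n-1}(C^*\otimes I_d)=(C^*\otimes I_d)V_n$.
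Hence $CF_{n-1}\subset F_n$ and $C^*F_n\subset F_{n-1}$.

Suppose that $f\in F_n$ is orthogonal to every $CF_{n-1}$. Then each
$C^*f$ lies in $F_{n-1}$ and is orthogonal to it, so $C^*f=0$.
Thus $f$ is orthogonal to $J\cap\cH_n$, and the hypothesis gives $f=0$.
We conclude that $F_n=\sum_CCF_{n-1}$.

For a partition $\pi$ of $\{1,\ldots,n\}$, let $p_\pi$ be the sum of the
monomials $x_{a_1}\cdots x_{a_n}$ with $\ba$ constant on each block of
$\pi$. The maps $C$ act on these polynomials by inserting a singleton
block, or by replacing a point with two adjacent points of the same
block. Neither operation creates a crossing. By induction from $F_0=\C$,
the space $F_n$ lies in the span of the $p_\pi$ with $\pi$ noncrossing,
and there are $\Cat_n$ such partitions.
\end{proof}

\section{A commutation relation modulo two}\label{sec:congruence}

Assume now that $d\equiv4\pmod8$, and let $R=\Z_{(2)}$ be the ring of
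rational numbers with odd denominator. The normalized profile of the
columns of $H$ is
\[
s(a,b,c,e)=\xi_{ab}^{\mathsf T}\xi_{ce}
=\frac1d\sum_{y\in X}H_{ya}H_{yb}H_{yc}H_{ye}.
\]
The next lemma is the classical congruence on which \cite{BN26a} is
based; see \cite[Section~3]{BN26a} for its earlier appearances in work of
Wallis and Montgomery. We give the usual proof.

\begin{lemma}\label{lem:congruence}
For all $a,b,c,e\in X$, the number $s(a,b,c,e)$ lies in $R$, and
\begin{equation}\label{eq:congruence}
s(a,b,c,e)\equiv(1+\delta_{ab}+\delta_{ae}+\delta_{be})
+\delta_{ca}+\delta_{cb}+\delta_{ce}\pmod{2R}.
\end{equation}
\end{lemma}
\begin{proof}
Both sides are symmetric in the four labels. If two labels agree, say
$c=e$, then the left side equals $\delta_{ab}$ and the right side is
congruent to $\delta_{ab}$. If the labels are distinct, orthogonality of
the columns gives
\[
\sum_y(1+H_{ya}H_{yb})(1+H_{ya}H_{yc})(1+H_{ya}H_{ye})
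=d\bigl(1+s(a,b,c,e)\bigr).
\]
Every term of the sum is $0$ or $8$, so
$1+s(a,b,c,e)\in\frac8d\Z\subset2R$.
\end{proof}

For the rest of the paper, we write vectors and operators on $\C^d$ in
the real orthonormal basis $\xi_{1d},\ldots,\xi_{dd}$. This affects
neither \eqref{eq:magic} nor the spaces $F_n$. In these coordinates,
\[
\xi_{ab}=\bigl(s(a,b,c,d)\bigr)_{c\in X}\in R^d,\qquad
Q_{ab}=\xi_{ab}\xi_{ab}^{\mathsf T}\in M_d(R).
\]
Define the graded algebra
\[
\Pi=R\langle x_1,\ldots,x_d\rangle/(\sigma,x_1^2,\ldots,x_d^2).
\]
There is a unital $R$-algebra homomorphism
\[
\alpha:\Pi\to M_d(\Pi),\qquad\alpha(x_b)=\sum_ax_aQ_{ab}.
\]
Indeed, by \eqref{eq:magic} the matrix on the right has square
$\sum_ax_a^2Q_{ab}=0$, and its sum over $b$ is $\sigma I_d=0$.
If $f\in F_n$ has coefficients in $R$, then \eqref{eq:F} shows that its
image $g\in\Pi$ satisfies
\begin{equation}\label{eq:invariant}
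\alpha(g)=\sum_{\ba}x_{a_1}\cdots x_{a_n}\sum_{\bb}Q_{\ba\bb}f(\bb)=gI_d.
\end{equation}

\begin{proposition}\label{prop:commute}
If $g\in\Pi$ and $\alpha(g)=gI_d$, then the image of $g$ in $\Pi/2\Pi$
commutes with $x_c+x_d$ for every $c\in X$.
\end{proposition}
\begin{proof}
We compute in $\Pi/2\Pi$. Let $v$ be the column vector with entries
$v_c=x_c+x_d$, $c\in X$. These entries sum to $\sigma+dx_d=0$. Since the
term in parentheses in \eqref{eq:congruence} does not depend on $c$,
\[
\xi_{ab}^{\mathsf T}v=\sum_cs(a,b,c,d)\,v_c=v_a+v_b+v_d=x_a+x_b.
\]
Thus $Q_{ab}v=\xi_{ab}(x_a+x_b)$. As $x_a(x_a+x_b)=x_ax_b=(x_a+x_b)x_b$,
we obtain
\[
\alpha(x_b)v=\sum_a\xi_{ab}\,x_a(x_a+x_b)
=\sum_a\xi_{ab}\,(x_a+x_b)x_b=\sum_aQ_{ab}v\,x_b=v\,x_b.
\]
Applying this one letter at a time gives $\alpha(h)v=vh$ for every
$h\in\Pi$. For $h=g$, the $c$th entry of this equation is $gv_c=v_cg$.
\end{proof}

\section{Reduced words and the proof of the theorem}\label{sec:words}

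We use Bergman's diamond lemma \cite[Theorem~1.2]{Be78} in the following
form. Suppose that an $R$-algebra is presented by finitely many totally
ordered letters and relations $w=p_w$. Here $w$ runs over a set of
two-letter words, called \emph{forbidden}, and $p_w$ is a linear
combination of lexicographically smaller two-letter words. A word is
\emph{reduced} if no two consecutive letters in it form a forbidden word.
Repeated substitutions $w\to p_w$ express any word that is not reduced as
a combination of smaller reduced words of the same length. An
\emph{overlap} is a three-letter word whose first two letters and last
two letters both form forbidden words. The diamond lemma says that the
reduced words are an $R$-basis if, for each overlap, the two possible
substitutions can be continued to a common result.

We first change the generators of $\Pi$. Put $t=x_1+x_3$, and take the
ordered letters
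\[
x_1>x_2>t>x_5>x_6>\cdots>x_d.
\]
The definition of $t$ and the relation $\sigma=0$ eliminate the other
two generators:
\[
x_3=u_1-x_1,\quad x_4=u_2-x_2,\qquad\text{where}\quad
u_1=t,\quad u_2=-t-x_5-\cdots-x_d.
\]
Since $(u_i-x_i)^2=u_i(u_i-x_i)-x_iu_i+x_i^2$, the remaining relations
are equivalent to
\begin{equation}\label{eq:relations}
x_a^2=0\quad(a\ne3,4),\qquad x_iu_i=u_i(u_i-x_i)\quad(i=1,2).
\end{equation}
The largest word in the last relation is $x_it$, and its coefficient is
$\pm1$. So \eqref{eq:relations} is a presentation of the above kind, with
forbidden words
\[
x_ax_a\quad(a\ne3,4),\qquad x_1t,\qquad x_2t.
\]

\begin{lemma}\label{lem:basis}
The reduced words form an $R$-basis of $\Pi$, and hence an
$\mathbb F_2$-basis of $\Pi/2\Pi$.
\end{lemma}
\begin{proof}
The overlaps are $x_ax_ax_a$, for which both substitutions give zero, and
$x_ix_it$ for $i=1,2$. Write $x=x_i$ and $u=u_i$, and note that $u$ does
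not involve $x$. In $xxt$, substituting for $xx$ gives zero. Substituting
for $xt$ gives $\pm xu(u-x)$ plus multiples of words $xxx_a$ with
$a\geq5$. The latter words reduce to zero, and so does the first term:
\[
xu(u-x)\ \longrightarrow\ u(u-x)^2=u\bigl(u(u-x)-xu+x^2\bigr)
\ \longrightarrow\ ux^2\ \longrightarrow\ 0.
\]
The first two arrows substitute for $xt$, which replaces $xu$ by
$u(u-x)$. The diamond lemma therefore applies.
\end{proof}

\begin{lemma}\label{lem:center}
Let $d\geq8$, and let $g\in\Pi/2\Pi$ be homogeneous of positive degree.
If $g$ commutes with $x_c+x_d$ for $c=5,6,7$, then $g=0$.
\end{lemma}
\begin{proof}
Suppose that $g\ne0$, and let $w$ be the largest reduced word in its
expansion. Choose $c\in\{5,6,7\}$ so that $x_c$ is neither the first nor
the last letter of $w$. The only forbidden word involving $x_c$ is
$x_cx_c$, so $x_cw$ and $wx_c$ are reduced. Since $x_c>x_d$ and
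substitutions only produce smaller words, they are the largest words in
the expansions of $(x_c+x_d)g$ and $g(x_c+x_d)$, respectively. Their
first letters differ, so these two products are not equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses give $d\geq12$. Let $n\geq1$; we claim that
$F_n\subset J$. The equations \eqref{eq:F} have rational coefficients,
so $F_n$ is spanned by polynomials $f$ with integer coefficients. It is
enough to show that the image $g\in\Pi$ of such an $f$ is zero.

If it is not, Lemma~\ref{lem:basis} lets us write $g=2^kg_0$, with $g_0$
homogeneous of degree $n$ and $g_0\notin2\Pi$. As $\Pi$ is free over $R$,
we may cancel $2^k$ in \eqref{eq:invariant} to get $\alpha(g_0)=g_0I_d$.
Proposition~\ref{prop:commute} and Lemma~\ref{lem:center} now give
$g_0\in2\Pi$. This contradiction proves the claim.

By Proposition~\ref{prop:fixed} and Lemma~\ref{lem:catalan},
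$\dim P_{2r}\leq\Cat_{2r}$ for all $r\geq1$. The subalgebra
$\TL_{2r,+}(\sqrt d)$ has dimension $\Cat_{2r}$, so it is all of
$P_{2r}$. Closing the last string, which is a nonzero multiple of the
conditional expectation, maps $P_{2r}$ onto $P_{2r-1}$. For $n\geq1$,
rotation by one click maps $P_{n,+}$ onto $P_{n,-}$. Both maps send
Temperley--Lieb diagrams to multiples of Temperley--Lieb diagrams, and
$P_{0,\pm}=\C$. Hence $P_{n,\pm}=\TL_{n,\pm}(\sqrt d)$ for all $n\geq0$.
The principal graphs and the dimensions of the relative commutants are
then those of the Temperley--Lieb towers.
\end{proof}

\begin{remark}
The assumption $d>4$ is needed only for Lemma~\ref{lem:center}.
When $d=4$, the reduced word $t^2=(x_1+x_3)^2=(x_2+x_4)^2$ is a nonzero
central element of $\Pi/2\Pi$.
\end{remark}

\end{document}
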